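\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
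\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fpa}[1]{\lVert #1\rVert_{\mathbb{T}}}

\begin{document}

\title{Generalised polynomials and linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gap theorem for generalised polynomial sets containing a non-degenerate integer linear recurrence sequence of exponential growth. If some characteristic root is not a unit, every such set has at least $N^c$ elements up to $N$. If the roots are simple units, a power of $\log N$ suffices. If moreover their absolute values are powers of one number, the set of values and all its subsets are themselves generalised polynomial. This gives examples beyond Pisot and Salem numbers, contrary to an expectation of Byszewski and Konieczny. A repeated root always prevents the set of values from being generalised polynomial. We also show that a generalised polynomial set containing the powers of an integer $k\ge2$ contains arithmetic progressions of length $N^c$ below $N$.
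\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A \emph{generalised polynomial} is a function obtained from real polynomials by repeatedly taking sums, products and integer parts. A set of integers is \emph{generalised polynomial} if it is the zero set of such a function. The work of Bergelson and Leibman \cite{BL} describes these sets, up to an error of density zero, by means of nilmanifolds. Sets of density zero are much less understood. A basic test problem, going back to \cite{BK18}, is to decide which linear recurrence sequences have a generalised polynomial set of values. The known examples come from Pisot and Salem numbers.

\begin{theorem}[\cite{BK18,AK,BK23}]\label{thm:known}
Let $\beta$ be a Salem number, or a Pisot unit which is either quadratic, or cubic and not totally real. The values of an integer linear recurrence sequence whose characteristic polynomial is the minimal polynomial of $\beta$ form a generalised polynomial set. In the Pisot case, so does every subset of the values.
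\end{theorem}

In the negative direction, Konieczny treated geometric progressions.

\begin{theorem}[{\cite[Thm.\ A]{Kon}}]\label{thm:Kon}
If a generalised polynomial set $E\subseteq\NN$ contains all powers of an integer $k\ge2$, then the integers $m$ such that $mk^n\in E$ for infinitely many $n$ form an $\mathrm{IP}^*_+$ set. In particular, the powers of $k$ do not form a generalised polynomial set.
\end{theorem}

The proof uses ultrafilters and gives no bounds, and it is asked in \cite[Sec.\ 1.3]{Kon} whether $E$ can have density zero. Byszewski and Konieczny \cite[Sec.\ 1]{BK23} record Theorem \ref{thm:Kon} as essentially the only known negative result. They expect the list in Theorem \ref{thm:known} to be essentially complete, and ask whether its last sentence also holds for Salem numbers.

\subsection{New results}
Up to finitely many terms, an integer linear recurrence sequence has the form
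\begin{equation}\label{eq:lrs}
a_n=\sum_i p_i(n)\alpha_i^n,
\end{equation}
where the \emph{roots} $\alpha_i$ are distinct non-zero algebraic integers and the $p_i$ are non-zero polynomials. It is \emph{simple} if all $p_i$ are constant, and \emph{exponential} if $\max|\alpha_i|>1$. It is \emph{non-degenerate} if no $\alpha_i$ or $\alpha_i/\alpha_j$ is a root of unity other than $1$; passing to residue classes of $n$ always reduces to this case. We define its \emph{rank} as the rank of the multiplicative group generated by the numbers $|\alpha_i|$. The rank of an algebraic number is defined in the same way from its conjugates. For $E\subseteq\ZZ$ put $E(N)=|E\cap[-N,N]|$.

\begin{alphatheorem}\label{thm:A}
Let $(a_n)$ be a non-degenerate exponential integer linear recurrence sequence, and let $S$ be its set of values.
\begin{enumerate}
\item If some root is not a unit, then for each generalised polynomial set $E\supseteq S$ there is $c>0$ such that $E(N)\ge N^c$ for all large $N$.
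\item If $(a_n)$ is not simple, then $E(N)/\log N\to\infty$ for each generalised polynomial set $E\supseteq S$.
\item If $(a_n)$ is simple and all roots are units, then there is a generalised polynomial set $E\supseteq S$ with $E(N)=O((\log N)^r)$, where $r$ is the rank.
\end{enumerate}
In cases (i) and (ii), $S$ is not generalised polynomial.
\end{alphatheorem}

In rank $1$ we can cut out the values exactly.

\begin{alphatheorem}\label{thm:B}
Let $(a_n)$ be as in Theorem \ref{thm:A}(iii), with rank $1$, and let $b_n=a_n+O(1)$ be integers. Then $\{b_n\mid n\in I\}$ is generalised polynomial for every $I\subseteq\NN$.
\end{alphatheorem}

This answers the question about Salem numbers affirmatively. It also shows that Theorem \ref{thm:known} is far from complete, since no dominant root is needed and any number of roots may lie outside the unit disc. For instance, it applies to the Tribonacci numbers with negative indices, to the squares of the Tribonacci numbers, and to recurrences with characteristic polynomial $T^6+2T^4-T^3+2T^2+1$.

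For rounded powers of an algebraic number, the same gap is governed by the norm.

\begin{alphatheorem}\label{thm:C}
Let $\beta>1$ be algebraic, $\xi>0$, $\xi'\in\RR$, and put $S=\{\ip{\xi\beta^n+\xi'}\mid n\in\NN\}$.
\begin{enumerate}
\item If $|\Nm\beta|\ne1$, then for each generalised polynomial set $E\supseteq S$ there is $c>0$ such that $E(N)\ge N^c$ for all large $N$.
\item If $|\Nm\beta|=1$, then some generalised polynomial set $E\supseteq S$ satisfies $E(N)\le(\log N)^{O(1)}$.
\item If $\beta$ is a unit of rank $1$, then every subset of $S$ is generalised polynomial.
\end{enumerate}
\end{alphatheorem}

Thus $\{\ip{(3/2)^n}\mid n\in\NN\}$ is not generalised polynomial. Example \ref{ex:beta} gives a number $\beta$ as in (iii) none of whose powers is a Pisot or Salem number. Finally, in the setting of Theorem \ref{thm:Kon}, density zero is possible but polynomial growth is unavoidable.

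\begin{alphatheorem}\label{thm:D}
Let $k\ge2$ be an integer.
\begin{enumerate}
\item If a generalised polynomial set $E$ contains $k^n$ for a set of $n$ of positive lower density, then there is $c>0$ such that $E\cap[1,N]$ contains an arithmetic progression of length at least $N^c$ for all large $N$.
\item For each $\delta>0$ there is a generalised polynomial set $E$ containing all powers of $k$ with $E(N)=O(N^\delta)$.
\end{enumerate}
\end{alphatheorem}

\subsection{Future directions}
Among non-degenerate exponential recurrences, Theorems \ref{thm:A} and \ref{thm:B} decide whether the set of values is generalised polynomial in all cases but one. We do not settle that case.

\begin{question}
Let $(a_n)$ be as in Theorem \ref{thm:A}(iii), with rank at least $2$, as is the case for the Tetranacci numbers. Is it true that its set of values is not generalised polynomial?
\end{question}

We expect that it is. Our lower bounds deform the sequence along a polynomial family of integer matrices, and here no such family is available. A substitute would seem to require rigidity for higher rank groups of automorphisms, in the spirit of \cite{Ber}.

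\subsection{Organisation}
Section \ref{sec:prelims} collects the results that we quote. In Section \ref{sec:triangular} we linearise generalised polynomials using a group of triangular maps. This is a variant of the nilpotent model of \cite{BL}, and it plays the role of the generalised $\times k$ maps of \cite{Kon}.

Section \ref{sec:rigidity} contains the rigidity theorem behind all our lower bounds. The idea of finding symmetries of a variety containing many points of an orbit comes from \cite{Kon}. We replace the limits along ultrafilters used there with an almost invariant rational subspace, which makes the argument finitary.

Section \ref{sec:gluing} shows that very sparse sets which are defined algebraically on separate scales can be glued into a single generalised polynomial set. Nested intervals are used for a related purpose in \cite{BK18}, and distributing scales among several Liouville-type parameters is reminiscent of \cite{Mau}. The main theorems are deduced in Section \ref{sec:main}.

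\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
We put $\langle t\rangle=t-\ip{t+1/2}$ and $\fpa{t}=|\langle t\rangle|$. For vectors, $|x|$ is the maximum norm, $\norm{x}$ is the Euclidean norm, and $e_i$ are the standard basis vectors. An interval of $W$ integers is a set of $W$ consecutive integers. The Fej\'er kernel $K_L(t)=\sum_{|j|<L}(1-|j|/L)e^{2\pi ijt}$ satisfies
\begin{equation}\label{eq:fejer}
0\le K_L(t)\le \frac{1}{4L\fpa{t}^2},\qquad K_L(t)\ge \frac L3\ \text{ if }\fpa{t}\le\frac1{2L}.
\end{equation}

\subsection{Generalised polynomials}
Generalised polynomial subsets of $\ZZ$ form a Boolean algebra containing the finite sets. This algebra contains $\{m\mid a\le g(m)<b\}$ for every generalised polynomial $g$ and all $a,b\in\RR$ \cite[Lem.\ 1.2]{BK18}. Hence it contains all sets given by sign conditions on bounded generalised polynomials. Clearing exponents, we see that it also contains $\{m\neq0\mid \fpa{\zeta m}<|m|^{-a}\}$ for $\zeta\in\RR$ and rational $a>0$. It is closed under preimages by integer-valued generalised polynomials.

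We call $F\subseteq\RR^d$ \emph{definable} if it is a Boolean combination of sets $\{g>0\}$ with $g\colon\RR^d\to\RR$ a generalised polynomial. Our lower bounds apply to the integer points of any definable set. It therefore makes no difference whether the main theorems are read in $\ZZ$ or in $\NN$.

\subsection{Diophantine approximation}
By the Skolem--Mahler--Lech theorem, a non-zero non-degenerate sum \eqref{eq:lrs} vanishes for only finitely many $n$. If it is exponential, then $|a_n|\ge(\max|\alpha_i|)^{n/2}$ for large $n$; see \cite{Eve} and \cite[Appendix]{FH}. In particular, its set of values $S$ satisfies $S(N)=O(\log N)$. We need two further results.

\begin{theorem}[\cite{Sch}; see also \cite{May}]\label{thm:Schmidt}
For $l,D\in\NN$ there is $C$ with the following property. If $f_1,\dots,f_l$ are real polynomials of degree at most $D$ vanishing at $0$ and $0<\e<1/2$, then some positive integer $t\le\e^{-C}$ satisfies $\fpa{f_i(t)}\le\e$ for all $i$.
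\end{theorem}

\begin{theorem}[{\cite[Thm.\ 2]{Eve}}]\label{thm:Evertse}
Fix a number field, $l\in\NN$ and $\e>0$. There is $c>0$ with the following property. Let $x_1,\dots,x_l$ be integers of the field with no vanishing non-empty subsum, and let $H$ be the largest absolute value of their conjugates. Then for each non-empty set $\Sigma$ of complex embeddings closed under conjugation,
\[
\prod_{i}|\Nm x_i|\,\prod_{\varsigma\in\Sigma}|\varsigma(x_1+\dots+x_l)|\ge cH^{-\e}\prod_{\varsigma\in\Sigma}\max_i|\varsigma(x_i)|.
\]
\end{theorem}

\section{Triangular maps}\label{sec:triangular}

\subsection{Basic definitions}
Consider variables $x=(x_1,\dots,x_d)$ of weight $1$ and $y=(y_1,\dots,y_s)$ of positive integer weights $d_1,\dots,d_s$, where $s\geq1$. Let $G$ be the group of maps
\[
(x,y)\mapsto\big(x,\ y_1+Q_1(x),\ \dots,\ y_s+Q_s(x,y_1,\dots,y_{s-1})\big),
\]
where $Q_i$ is a real polynomial of weighted degree at most $d_i$. We use the coefficients of the $Q_i$ as coordinates on $G$. Products and inverses are given by integer polynomials in these coordinates. Let $\Gamma$ be the subgroup of elements with integer coordinates, and let $G(\delta)$ be the set of elements with coordinates in $[-\delta,\delta]$. Reducing $Q_1,\dots,Q_s$ in turn shows that $G=G(1)\Gamma$.

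A matrix $A\in\GL_d(\RR)$ acts by $(x,y)\mapsto(Ax,y)$. For $g\in G$, the conjugate $A^{-1}gA\in G$ is obtained by substituting $Ax$ for $x$ in each $Q_i$. Its coordinates are therefore polynomials in the entries of $A$.

The next lemma is a standard iteration of Theorem \ref{thm:Schmidt}; compare \cite[Lem.\ 2.1]{LSS}.

\begin{lemma}\label{lem:rec}
For each $D$ there is $C$ such that the following holds for all large $L$. Let $\psi\colon\RR\to G$ have polynomial coordinates of degree at most $D$, with $\psi(0)=1$. Then there is a positive integer $t_0\le L^C$ such that $\psi(jt_0)\in\Gamma\, G(1/L)$ for all integers $0\le j\le L$.
\end{lemma}
\begin{proof}
Let $G_i$ be the subgroup where $Q_1=\dots=Q_{i-1}=0$. We treat maps $\psi$ with values in $G_i$ by downward induction on $i$, the case $i=s+1$ being trivial. Put $\e=L^{-C'}$, with $C'$ chosen below.

By Theorem \ref{thm:Schmidt} there is $t_1\le\e^{-O(1)}$ such that the $i$-th polynomial of $\psi(t_1t)$ is a sum $Q'+Q''$ of polynomials in $(t,x,y)$ vanishing at $t=0$, where $Q'$ has integer coefficients and $Q''$ has coefficients in $[-\e,\e]$. Let $\gamma(t),b(t)\in G$ have $i$-th polynomial $Q'$ and $Q''$ respectively, and all other polynomials zero. Then $\psi_1(t)=\gamma(t)^{-1}\psi(t_1t)b(t)^{-1}$ lies in $G_{i+1}$, has degree bounded in terms of $D$, and satisfies $\psi_1(0)=1$.

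The inductive hypothesis, applied with $L^2$, gives $t_2\le L^{C''}$ such that $\psi_1(jt_2)\in\Gamma G(L^{-2})$ for $j\le L$. Here $C''$ does not depend on $C'$. For $C'$ large we also have $b(jt_2)\in G(L^{-2})$ for $j\le L$, so $t_0=t_1t_2$ works.
\end{proof}

\subsection{Linearisation}\label{ssec:lin}
Let $F\subseteq\RR^d$ be definable. Naming the integer parts in its definition, we obtain polynomials $P_1,\dots,P_s$ and a map $y\colon\RR^d\to\ZZ^s$, given by
\[
y_i(x)=\ip{P_i(x,y_1(x),\dots,y_{i-1}(x))},
\]
such that membership in $F$ is determined by the signs of finitely many polynomials at $(x,y(x))$. Signs take values in $\{-,0,+\}$. Let $\cF$ consist of these polynomials together with all $P_i-y_i$ and $P_i-y_i-1$. Then:
\begin{equation}\label{eq:signs}
\parbox{0.85\textwidth}{if $x\in F$ and every $f\in\cF$ has the same sign at $(x',y')\in\RR^d\times\ZZ^s$ as at $(x,y(x))$, then $x'\in F$.}
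\end{equation}
Choose the weights $d_i$ successively so that the map $\Phi$ with $Q_i=-P_i$ belongs to $G$. Note that $\Phi(x,y(x))\in\{x\}\times(-1,0]^s$.

Take a space of polynomials of bounded weighted degree which contains $\cF$, and let $\cV$ be its dual. We declare the basis dual to the monomials to be orthonormal, and use it to speak of integer vectors. Each point $z\in\RR^{d+s}$ gives a non-zero vector $\hat z\in\cV$ by evaluation, and each $f\in\cF$ becomes a linear form on $\cV$. The groups $G$ and $\GL_d(\RR)$ act on $\cV$ by $h\hat z=\widehat{hz}$. The matrix entries of this action are integer polynomials in the coordinates of $h$. The same holds for the exterior powers of $\cV$, which we equip with the induced bases.

\begin{lemma}\label{lem:lift}
Let $A\in\GL_d(\QQ)$ and $v\in\ZZ^d$. There are $\gamma_n\in\Gamma$ and a bounded sequence $\Psi_n\in G$ such that
\[
h_n:=A^n\gamma_n=\Phi^{-1}A^n\Psi_n,\qquad h_n(v,0)=(A^nv,y(A^nv)).
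\]
The matrix of $h_m^{-1}h_n$ on $\cV$ is rational, with norm and common denominator at most $e^{O(1+|n-m|)}$.
\end{lemma}
\begin{proof}
First pick $\gamma_n\in\Gamma$ with $\Psi_n=A^{-n}\Phi A^n\gamma_n\in G(1)$. Write $\gamma_n^{-1}(v,y(A^nv))=(v,y')$, where $y'\in\ZZ^s$. Then $\Psi_n(v,y')\in\{v\}\times(-1,0]^s$, so $y'$ is bounded independently of $n$. Multiplying $\gamma_n$ on the right by the translation by $y'$ gives the first assertion. The second follows from
\[
h_m^{-1}h_n=\gamma_m^{-1}A^{n-m}\gamma_n=\Psi_m^{-1}A^{n-m}\Psi_n,
\]
where the middle expression bounds the denominator and the last bounds the norm.
\end{proof}

\section{Rigidity theorem}\label{sec:rigidity}

\subsection{Setup}
Let $A\in\GL_d(\QQ)$. A matrix $\tau(t)$ with entries in $\ZZ[t]$ is a \emph{deformation} of $A$ if it is of one of the following two types.
\begin{itemize}
\item[(D)] The matrix $\tau(t)$ is diagonal and commutes with $A$. The joint eigenvalues are $(\alpha_j,(1+t)^{\kappa_j})$, $1\le j\le d$, with integers $\kappa_j\ge0$. For all integers $l_j$,
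\[
\textstyle\prod_j|\alpha_j|^{l_j}=1\quad\Longrightarrow\quad\sum_j l_j\kappa_j=0.
\]
\item[(U)] We have $\tau(t)=A_u^{Qt}$, where $A_u$ is the unipotent part of $A$ and $Q\in\NN$.
\end{itemize}

\begin{theorem}\label{thm:rigidity}
Let $F\subseteq\RR^d$ be definable, let $\tau$ be a deformation of $A\in\GL_d(\QQ)$, and let $v\in\ZZ^d$ and $\eta>0$. There are a constant $C$ and a function $L(W)\to\infty$ such that the following holds for all large $W$.

Let $I$ be a set of at least $\eta W$ elements of an interval of $W$ integers, with $A^nv\in F$ for all $n\in I$. Then there are $m\in I$ and a positive integer $t_0\le e^{CW}$ such that
\[
A^m\tau(jt_0)v\in F\qquad\text{for all integers }0\le j\le L(W).
\]
In case {\normalfont(D)} one can take $L(W)=e^{cW}$ for some $c>0$.
\end{theorem}

The proof rests on the fact that most points of any linear orbit of $A$ are almost eigenvectors of $\tau$.

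\begin{lemma}\label{lem:eigen}
Let $\cW$ be an exterior power of $\cV$ and let $\eta>0$. There is $c>0$ such that the following holds for large $W$, every $u\in\cW\setminus\{0\}$, and every interval $J$ of $W$ integers. For all but at most $\eta W$ values $m\in J$, there are $u'\in\cW$ and an integer $0\le\kappa\le O(1)$ with
\[
\tau(t)u'=(1+t)^\kappa u',\qquad \norm{A^{-m}u-u'}\le\theta\norm{A^{-m}u}.
\]
Here $\theta=e^{-cW}$ in case {\normalfont(D)}, while $\theta=W^{-1/2}$ and $\kappa=0$ in case {\normalfont(U)}.
\end{lemma}
\begin{proof}
In case (D), write $\cW=\bigoplus_\lambda\cW_\lambda$ according to the absolute value $\lambda$ of the eigenvalues of $A$. The joint eigenvalues on $\cW$ have the form $(\prod\alpha_j^{l_j},(1+t)^{\sum l_j\kappa_j})$. Hence $\tau(t)$ acts on each $\cW_\lambda$ as a scalar $(1+t)^\kappa$.

For each non-zero component $u_\lambda$ of $u$, the function $\log\norm{A^{-m}u_\lambda}$ differs on $J$ by $O(\log W)$ from an affine function of slope $-\log\lambda$. Outside a set of $O(1+cW)$ values of $m$, these affine functions differ pairwise by at least $2cW$. For $c$ small, we take $u'$ to be the largest component of $A^{-m}u$.

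In case (U), write $A_u=\exp(Y)$ on $\cW$. Choose a basis of $\cW\otimes\CC$ which diagonalises the semisimple part of $A$. Each coordinate of $A^{-m}u$ has the form $\alpha^{-m}p(m)$, with $p$ a polynomial of bounded degree. The same coordinate of $YA^{-m}u$ is $-\alpha^{-m}p'(m)$.

If $m$ is at distance at least $cW$ from the zeros of $p$, then $|p'(m)|=O(|p(m)|/cW)$. Thus, for $c$ small, $\norm{YA^{-m}u}=O(\norm{A^{-m}u}/cW)$ outside a set of $\eta W$ values of $m$. We take $u'$ to be the orthogonal projection of $A^{-m}u$ to $\ker Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}
We use the notation of Section \ref{ssec:lin}. Let $z\in\cV$ be the integer vector given by evaluation at $(v,0)$, and put $z_n=h_nz$. A small constant $\e>0$ will be chosen in Step 3. No implied constant depends on $\e$, and $W$ is large in terms of $\e$.

\subsubsection*{Step 1: A rational subspace}
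Put $W_0=W$, $\eta_0=\eta$, and
\[
\eta_{l+1}=\frac{\eta_l}{4|\cF|},\qquad
W_{l+1}=\begin{cases}\ip{\e W_l}&\text{in case (D)},\\ \ip{\e\log W_l}&\text{in case (U)}.\end{cases}
\]
Let $l\le\dim\cV$ be maximal such that some set $I_l\subseteq I$, consisting of at least $\eta_lW_l$ elements of an interval of $W_l$ integers, satisfies
\[
\dim\operatorname{span}\{z_n\mid n\in I_l\}\le\dim\cV-l.
\]
Since $z_n\ne0$, we have $l<\dim\cV$. Let $\cU$ be this span and put $w=W_{l+1}$. By maximality:
\begin{equation}\label{eq:robust}
\parbox{0.85\textwidth}{if $I''\subseteq I_l$ has at least $\eta_{l+1}w$ elements and lies in an interval of $w$ integers, then the vectors $z_n$ with $n\in I''$ span $\cU$.}
\end{equation}
Let $\omega$ be the wedge product of a basis of $\cU$. For each $f\in\cF$ not vanishing identically on $\cU$, the contraction $\iota_f\omega$ is non-zero.

\subsubsection*{Step 2: Choice of $m$}
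Apply Lemma \ref{lem:eigen} to $\Phi\omega$ and to the non-zero vectors $\Phi\iota_f\omega$. At least $\eta_lW_l/2$ elements of $I_l$ satisfy its conclusion for all these vectors, and in both cases we may take
\begin{equation}\label{eq:theta}
\theta=e^{-c'w/\e},
\end{equation}
with $c'>0$ independent of $\e$. Some interval of $w$ integers contains a set $I'$ of at least $\eta_lw/4$ such elements.

For $m\in I'$, put $\cU_m=h_m^{-1}\cU$ and let $f_m$ be the restriction of $f\circ h_m$ to $\cU_m$. Then $z\in\cU_m$ and $f_m(z)=f(z_m)$. Suppose that $I''\subseteq I'$ has at least $\eta_{l+1}w$ elements. By \eqref{eq:robust} and Lemma \ref{lem:lift}, $\cU_m$ has a basis of vectors $h_m^{-1}z_n$, $n\in I''$, with norms and denominators at most $e^{O(w)}$. Cramer's rule then gives
\begin{equation}\label{eq:cramer}
\norm{f_m}\le e^{O(w)}\max_{n\in I''}|f(z_n)|.
\end{equation}

For a large constant $C_1$, put $I_f=\{n\in I'\mid |f(z_n)|<e^{-C_1w}\norm{f_n}\}$. Then $|I_f|<\eta_{l+1}w$. Indeed, otherwise \eqref{eq:cramer} fails for $I''=I_f$ and the element $m\in I_f$ which maximises $|f(z_m)|$. We can therefore fix $m\in I'$ such that
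\begin{equation}\label{eq:transverse}
|f_m(z)|\ge e^{-C_1w}\norm{f_m}\qquad\text{for all }f\in\cF.
\end{equation}

Wedging a basis as above and clearing denominators gives a non-zero integer multivector $\Omega$ representing $\cU_m$, with $\norm{\Omega}\le e^{O(w)}$. For $f_m\ne0$ put $\Omega_f=\iota_{f\circ h_m}\Omega$. Then
\begin{equation}\label{eq:contraction}
\norm{\Omega_f}=\norm{f_m}\norm{\Omega},\qquad u\wedge\Omega_f=f_m(u)\,\Omega\quad(u\in\cU_m).
\end{equation}
Write $\Psi=\Psi_m$. Since $\Psi h_m^{-1}=A^{-m}\Phi$, the vectors $\Psi\Omega$ and $\Psi\Omega_f$ are proportional to $A^{-m}\Phi\omega$ and $A^{-m}\Phi\iota_f\omega$. They thus lie within relative distance $\theta$ of eigenvectors of $\tau(t)$, with eigenvalues $\chi(t)=(1+t)^\kappa$ and $\chi_f(t)=(1+t)^{\kappa_f}$ respectively.

\subsubsection*{Step 3: An integral symmetry of $\cU_m$}
Choose a constant $C_2$ such that $L=\lceil e^{C_2w}\rceil$ satisfies $L\ge e^w\max(\norm{\Omega},e^{C_1w})$. The map
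\[
\psi(t)=\tau(t)^{-1}\Psi^{-1}\tau(t)\Psi\in G
\]
is polynomial of bounded degree, and $\psi(0)=1$. Let $t_0\le L^{O(1)}$ be given by Lemma \ref{lem:rec}, and fix $t=jt_0$ with $0\le j\le L$. Write $\psi(t)=\gamma b$ with $\gamma\in\Gamma$ and $b\in G(1/L)$, and put $h=\tau(t)\gamma$. Then $h^{-1}=b\,\Psi^{-1}\tau(t)^{-1}\Psi$, so
\[
\chi(t)h^{-1}\Omega=\Omega+O\big((L^{-1}+\theta L^{O(1)})\norm{\Omega}\big),
\]
and similarly for $\Omega_f$. By \eqref{eq:theta} we may choose $\e$ so small that $\theta L^{O(1)}\le 1/L$. Hence
\begin{equation}\label{eq:almost}
\chi(t)h^{-1}\Omega=\Omega+O(\norm{\Omega}/L),\qquad
\chi_f(t)h^{-1}\Omega_f=\Omega_f+O(\norm{\Omega_f}/L).
\end{equation}

We claim that $\chi(t)h^{-1}\Omega=\gamma^{-1}\chi(t)\tau(t)^{-1}\Omega$ is an integer vector. In case (U) this is clear, because $\chi=1$ and $\tau(t)\in\GL_d(\ZZ)$.

In case (D), each basis vector of the exterior power is an eigenvector of $\tau(t)$ with some eigenvalue $(1+t)^i$. Call $i$ its level. For $g\in G$, the matrix of $\tau(t)^{-1}g\tau(t)$ is polynomial in $t$. This forces $g$ to map vectors of level $i$ into the span of levels at most $i$. Now $\Omega$ is within $O(\theta\norm{\Omega})=o(1)$ of the image under $\Psi^{-1}$ of a vector of level $\kappa$. The coordinates of $\Omega$ of level greater than $\kappa$ are integers of size $o(1)$, so they vanish. Thus $(1+t)^\kappa\tau(t)^{-1}\Omega$ is integral, as claimed.

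Since $\norm{\Omega}/L=o(1)$, the claim and \eqref{eq:almost} give the exact identity
\[
\chi(t)h^{-1}\Omega=\Omega.
\]
In particular, $h$ preserves $\cU_m$, and $hz\in\cU_m$.

\subsubsection*{Step 4: Signs}
Let $f\in\cF$. If $f_m=0$, then $f(h_mhz)=f(z_m)=0$. Otherwise take $u=hz$ in \eqref{eq:contraction} and apply $\chi_f(t)h^{-1}$. Using \eqref{eq:almost}, we obtain
\[
\frac{\chi_f(t)}{\chi(t)}f_m(hz)\,\Omega=z\wedge\chi_f(t)h^{-1}\Omega_f=f_m(z)\,\Omega+O(\norm{f_m}\norm{\Omega}/L).
\]
By \eqref{eq:transverse}, $f_m(hz)$ has the same sign as $f_m(z)$.

Thus every $f\in\cF$ has the same sign at $h_mh(v,0)$ as at $h_m(v,0)$. Finally,
\[
h_mh(v,0)=A^m\gamma_m\tau(t)\gamma(v,0)=(A^m\tau(t)v,y'),
\]
where $y'\in\ZZ^s$ because $v$ and $\tau(t)v$ are integer vectors. By \eqref{eq:signs}, $A^m\tau(t)v\in F$. It remains to note that $t_0\le e^{O(W)}$, that $L\ge e^w$, and that $w\to\infty$, with $w\ge cW$ in case (D). \qed

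\section{Gluing scales}\label{sec:gluing}

\subsection{Setup}
Fix $d\in\NN$ and a rational number $0<\sigma<1$, and put $\rho=\sigma/(10d)$. Write $\cB(Y)=\{x\in\ZZ^d\mid 0<|x|\le Y\}$. A \emph{scale of exponent $\sigma$} is a pair $(X,w)$, with $X\ge2$ and $w\in\RR^d$, such that
\[
|w|\le X,\qquad |x\cdot w|\ge X^\sigma\quad\text{for all }x\in\cB(X^\sigma).
\]
It is \emph{integral} if $w\in\ZZ^d$. A sequence of scales $(X_\nu,w_\nu)$ is \emph{$\e$-separated} if $X_\nu\le X_{\nu+1}^\e$ for all $\nu$. Finite sets are generalised polynomial, so in the applications we are free to discard initial scales. We assume throughout that $X_1$ is large.

\begin{lemma}\label{lem:kronecker}
Let $(X_\nu,w_\nu)$ be $\e$-separated, with $\e\le\rho/2$. Let $y_\nu\in\RR^d$, let $1\le Q_\nu\le X_\nu^\rho$ be integers, and let $U$ be a closed interval of length at least $X_1^{-\rho}$. There is $\zeta\in U$ such that, for every $\nu$, the vector $\zeta w_\nu$ is within $2X_\nu^{-\rho}$ of $y_\nu+Q_\nu\ZZ^d$ in the maximum norm.
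\end{lemma}
\begin{proof}
Consider a single scale, dropping the index $\nu$, and an interval $U$ of length $X^{-\rho}$. Put $L=\lceil X^{5\rho}\rceil$ and $\phi_i(\zeta)=K_L((\zeta w_i-y_i)/Q)$. Expanding the kernels shows that the integral over $U$ of the product of any subset of the $\phi_i$ is
\[
|U|+O(L^dQX^{-\sigma})=(1+o(1))|U|.
\]

Suppose that for every $\zeta\in U$ there is $i$ with $\fpa{(\zeta w_i-y_i)/Q}>X^{-2\rho}$. For this $i$ we have $\phi_i(\zeta)\le X^{-\rho}$ by \eqref{eq:fejer}. It follows that $\int_U\prod_i\phi_i\le2dX^{-\rho}|U|$, a contradiction.

Hence some $\zeta\in U$ has error at most $QX^{-2\rho}\le X^{-\rho}$. The error is then at most $2X^{-\rho}$ on a subinterval of length $X^{-1-\rho}$. Since $X_{\nu+1}^{-\rho}\le X_\nu^{-1-\rho}$, we can repeat the construction and intersect the nested intervals.
\end{proof}

\subsection{Localisation}
Lemma \ref{lem:kronecker} lets us read off $x$ from $x\cdot w_\nu$, but it says nothing about other integers. We exclude them as follows.

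\begin{lemma}\label{lem:local}
Let $0<\kappa\le\rho\sigma/100$ be rational and put $\e=\kappa/100$. For each $\e$-separated sequence of integral scales there is a generalised polynomial set $B$ with
\[
\bigcup_\nu\cB(X_\nu^\e)\cdot w_\nu\subseteq B\subseteq\bigcup_\nu\cB(X_\nu^\kappa)\cdot w_\nu.
\]
\end{lemma}
\begin{proof}
It suffices to obtain both inclusions up to finitely many elements. Put $L_\nu=\ip{X_\nu^\kappa}$. Consider a sum $\sum_{l\le\nu}c_l\cdot w_l$ with $c_l\in\ZZ^d$, $|c_l|<2L_l$ and $c_\nu\ne0$. Its last term has absolute value at least $X_\nu^\sigma$, and the others contribute at most $X_\nu^{3\e}$. Hence the finite sums $\sum c_l\cdot w_l$ with $|c_l|<L_l$ are pairwise distinct. Let $\Sigma$ be the set of these sums.

\emph{Step 1: Random parameters.} Let $\mathbb P$ be a weak limit point, as $n\to\infty$, of the Riesz products $\prod_{\nu\le n}\prod_{i}K_{L_\nu}(w_{\nu,i}\xi)\,d\xi$ on $\RR/\ZZ$. It is a probability measure, its Fourier coefficients vanish outside $\Sigma$, and its coefficient at $w_{\nu,i}$ is $1-1/L_\nu$. Markov's inequality, applied to $|1-e^{2\pi i w_{\nu,i}\xi}|^2$, gives
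\[
\mathbb P\big(\fpa{w_{\nu,i}\xi}>L_\nu^{-1/3}\big)\le L_\nu^{-1/3}.
\]
If $m$ is an integer with $hm\notin\Sigma$ for all $1\le h\le H$, then $K_H(m\xi)$ has expectation $1$. By \eqref{eq:fejer},
\[
\mathbb P\big(\fpa{m\xi}\le1/(2H)\big)\le3/H.
\]
We use this with $H=\ip{|m|^{\kappa/12}/2}$.

Take independent samples $\xi_1,\dots,\xi_J$, where $J>12/\kappa$, and put
\[
B_1=\{m\ne0\mid \fpa{\xi_jm}<|m|^{-\kappa/12}\text{ for all }j\}.
\]
By the Borel--Cantelli lemma, we can fix the samples so that two things hold. First, $\fpa{w_{\nu,i}\xi_j}\le L_\nu^{-1/3}$ for all large $\nu$. It follows that $B_1$ contains $\cB(X_\nu^\e)\cdot w_\nu$ for large $\nu$, since such elements satisfy $|m|\le X_\nu^2$ and $\fpa{\xi_jm}\le X_\nu^{-\kappa/4}$. Second, every large $m\in B_1$ satisfies $hm\in\Sigma$ for some $1\le h\le|m|^{\kappa/12}$. Thus, for some $\nu$,
\begin{equation}\label{eq:hm}
hm=\sum_{l\le\nu}c_l\cdot w_l,\quad |c_l|<L_l,\quad c_\nu\ne0,\quad X_\nu^{\sigma/2}\le|m|\le X_\nu^2,\quad h\le X_\nu^\kappa.
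\end{equation}

\emph{Step 2: Prescribed parameters.} Put $\delta_\nu=X_\nu^{-\rho/4}$. By Lemma \ref{lem:kronecker}, there are $\zeta_1,\dots,\zeta_d\in[0,1]$ and integer vectors $p_{\nu,i}$ with
\[
\zeta_iw_\nu=p_{\nu,i}+\delta_\nu e_i+O(X_\nu^{-\rho}),\qquad p_{\nu,i}\equiv e_i\pmod 2.
\]
The determinant $\Delta_\nu$ of $p_{\nu,1},\dots,p_{\nu,d}$ is odd, so $0<|\Delta_\nu|\le X_\nu^{2d}$. Group the primes at most $X_\nu^\kappa$ which divide $\Delta_\nu$ greedily into products $Q_{\nu,j}\le X_\nu^{2\kappa}$. All but the last product exceed $X_\nu^\kappa$, so $\lceil2d/\kappa\rceil+1$ products suffice; unused ones are set equal to $1$. Choose further parameters $\zeta_{i,j}$ and integer vectors $p_{\nu,i,j}$ with
\[
\zeta_{i,j}w_\nu=p_{\nu,i,j}+O(X_\nu^{-\rho}),\qquad p_{\nu,i,j}\equiv e_i\pmod{Q_{\nu,j}}.
\]
Let $B$ be the set of $m\in B_1$ such that $\fpa{\zeta m}<|m|^{-\rho/16}$ for all the finitely many parameters $\zeta=\zeta_i,\zeta_{i,j}$. It is generalised polynomial. It contains $\cB(X_\nu^\e)\cdot w_\nu$ for large $\nu$, since there $\fpa{\zeta m}=O(X_\nu^{\e-\rho/4})$.

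\emph{Step 3: There are no other elements.} Let $m\in B$ be large and write it as in \eqref{eq:hm}. For each parameter $\zeta$ of Step 2,
\begin{equation}\label{eq:small}
\fpa{\zeta m}\le X_\nu^{-\rho\sigma/32}\le X_\nu^{-3\kappa}.
\end{equation}
Let $l$ be least with $c_l\ne0$, and choose $i$ with $c_{l,i}\ne0$. If $l<\nu$, then
\[
\zeta_ihm\equiv\delta_lc_{l,i}+O\big(X_l^{\kappa-\rho}+X_{l+1}^{\kappa-\rho/4}\big)\pmod 1.
\]
This gives $\fpa{\zeta_ihm}\ge\delta_l/2\ge X_\nu^{-\e}$, whereas \eqref{eq:small} gives $\fpa{\zeta_ihm}\le X_\nu^{-2\kappa}$. Hence $l=\nu$, and $hm=c\cdot w_\nu$ with $c\in\cB(X_\nu^\kappa)$. Cancelling common factors, assume that $\gcd(h,c_1,\dots,c_d)=1$.

For each parameter $\zeta$, with associated integer vector $p$ at scale $\nu$, we have $\zeta m=c\cdot p/h+O(X_\nu^{\kappa-\rho/4})$. By \eqref{eq:small}, $\fpa{c\cdot p/h}<1/h$, so $h\mid c\cdot p$.

Suppose that a prime $q$ divides $h$. Modulo $q$, the vector $c$ is non-zero and orthogonal to all $p_{\nu,i}$, so $q\mid\Delta_\nu$. Hence $q\mid Q_{\nu,j}$ for some $j$. But then $c_i\equiv c\cdot p_{\nu,i,j}\equiv0\pmod q$ for all $i$, a contradiction. Thus $h=1$.
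\end{proof}

Each $m\in B$ has a unique representation $m=x\cdot w_\nu$ with $x\in\cB(X_\nu^\kappa)$. We write $x(m)=x$ and $\nu(m)=\nu$.

\subsection{Imposing equations}

\begin{proposition}\label{prop:glue}
In Lemma \ref{lem:local}, assume also that $\kappa<\rho/(2D+6)$, where $D\in\NN$.
\begin{enumerate}
\item For any vectors $y_\nu\in\RR^d$ there is $\zeta\in\RR$ such that
\[
\zeta m\equiv x(m)\cdot y_{\nu(m)}+O(X_{\nu(m)}^{\kappa-\rho})\pmod 1\qquad(m\in B).
\]
\item Let $P_\nu$ be integer polynomials of degree at most $D$, with coefficients bounded by $X_\nu^\e$. Then $\{m\in B\mid P_{\nu(m)}(x(m))=0\}$ is generalised polynomial.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is immediate from Lemma \ref{lem:kronecker}.

For (ii), we suppress $m$ and $\nu$, and again put $\delta=X^{-\rho/4}$. Let $\theta=(\theta_\nu)$ be any sequence with $|\theta_\nu|\le X_\nu^\kappa$. By (i), there is a vector $u^\theta$ of $d$ functions of the form $\langle\zeta m\rangle$ such that, on $B$,
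\[
u^\theta=\theta\delta x+O(X^{\kappa-\rho}).
\]
Write $u=u^1$. Then $|u|\ge\delta/2$ and $u^\theta=\theta u+O(X^{2\kappa-\rho})$, so
\[
\tilde\theta:=\frac{u^\theta\cdot u}{u\cdot u}=\theta+O(X^{2\kappa-3\rho/4}).
\]
Taking $\theta=\delta$, we obtain $\tilde x:=u/\tilde\delta=x+O(X^{3\kappa-\rho/2})$. Taking for $\theta$ each coefficient of $P_\nu$, we obtain a polynomial $\tilde P$ with
\[
\tilde P(\tilde x)=P_\nu(x)+O(X^{(D+3)\kappa-\rho/2})=P_\nu(x)+o(1).
\]
Since $P_\nu(x)$ is an integer, for large $m\in B$ it vanishes exactly when $\tilde P(\tilde x)^2<1/4$. After clearing denominators, this is a sign condition on a bounded generalised polynomial in $m$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Lower bounds}
For a sequence \eqref{eq:lrs}, write $a_n=\lambda(A^nv)$, where $A\in\GL_d(\QQ)$ has the characteristic polynomial of the sequence and $\lambda$ is a linear form. Choose the basis of $\QQ^d$ to be compatible with the primary decomposition of $A$, and rescale it so that $v\in\ZZ^d$. If $E\supseteq S$ is generalised polynomial, then $F=\lambda^{-1}(E)$ is definable and contains $A^nv$ for all large $n$.

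\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $p$ be a prime dividing the norm of some root. For $\alpha\neq0$ in the splitting field, let $\kappa(\alpha)$ be the $p$-adic valuation of its norm from that field. This is a Galois-invariant homomorphism, which is non-negative on all roots and positive on at least one.

Let $\tau(t)$ act as $(1+t)^{\kappa(\alpha)}$ on the primary component containing $\alpha$. If $\prod|\alpha_j|^{l_j}=1$, then $\prod(\alpha_j\bar\alpha_j)^{l_j}=1$, whence $\sum l_j\kappa(\alpha_j)=0$. So $\tau$ is a deformation of type (D), and
\[
g_m(t):=\lambda(A^m\tau(t)v)=\sum_ip_i(m)\alpha_i^m(1+t)^{\kappa(\alpha_i)}.
\]
By the Skolem--Mahler--Lech theorem, $g_m$ is a non-constant polynomial for large $m$, and its degree is bounded.

Apply Theorem \ref{thm:rigidity} with $I=\{W,\dots,2W-1\}$. The values $g_m(jt_0)$ give at least $e^{cW}/O(1)$ distinct elements of $E$, all of size at most $e^{O(W)}$. It remains to take $W$ to be a small multiple of $\log N$.
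\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Take a deformation $\tau(t)=A_u^{Qt}$ with $Q$ sufficiently divisible. Then
\[
g_m(t):=\lambda(A^m\tau(t)v)=\sum_ip_i(m+Qt)\alpha_i^m.
\]
By the Skolem--Mahler--Lech theorem, for large $m$ this polynomial has degree exactly $D=\max\deg p_i\ge1$.

Put $\mu=\max|\alpha_i|$, let $D_0$ be the largest degree of $p_i$ with $|\alpha_i|=\mu$, and put $M_m=m^{D_0}\mu^m$. The sequence $a_m/M_m$ is bounded, say by $C_0$, and has positive mean square. Hence there is $\delta>0$ such that $|a_m|\ge\delta M_m$ on a set of positive lower density. Thinning this set, we obtain a set $I_0$, of lower density at least $2\eta>0$, for which the intervals $[\delta M_m/2,2C_0M_m]$, $m\in I_0$, are disjoint.

Fix a large $W$. Call $m$ \emph{successful} if there is a positive integer $t_0\le e^{CW}$ with $g_m(jt_0)\in E$ for all $0\le j\le L(W)$. By Theorem \ref{thm:rigidity}, each interval of $W$ large integers contains fewer than $\eta W$ unsuccessful elements. The successful elements of $I_0$ therefore have lower density at least $\eta$.

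For bounded $t$ we have $g_m(t)=a_m+o(M_m)$. So each large successful $m\in I_0$ yields at least $L(W)/D$ elements of $E$ with absolute value in $[\delta M_m/2,2C_0M_m]$. Thus
\[
\liminf_{N\to\infty}\frac{E(N)}{\log N}\ge\frac{\eta L(W)}{D\log\mu},
\]
and we let $W\to\infty$.
\end{proof}

Since $S(N)=O(\log N)$, the last assertion of Theorem \ref{thm:A} follows.

\begin{proof}[Proof of Theorems \ref{thm:C}(i) and \ref{thm:D}(i)]
Let $A$ be multiplication by $\beta$ on $\QQ(\beta)\cong\QQ^d$, in the basis of powers of $\beta$, and let $v=1$. Extend $x\mapsto\xi x$ to a linear form $\lambda$ on $\RR^d$, and put $F=\{x\mid\ip{\lambda(x)+\xi'}\in E\}$.

If the conjugates of $\beta$ satisfy $\prod|\beta_j|^{l_j}=1$, then taking norms as above gives $|\Nm\beta|^{\sum l_j}=1$, so $\sum l_j=0$. Hence the scalar matrix $1+t$ is a deformation of type (D). Theorem \ref{thm:rigidity} gives $W\le m<2W$ and $t_0\le e^{CW}$ with
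\[
\ip{\xi\beta^m(1+jt_0)+\xi'}\in E\qquad(0\le j\le e^{cW}).
\]
For large $W$ these integers are distinct and of size at most $e^{O(W)}$, which proves Theorem \ref{thm:C}(i).

For Theorem \ref{thm:D}(i), take $\beta=k$, $\xi=1$, $\xi'=0$ and $I=\{1\le n\le W\mid k^n\in E\}$. We obtain the progression $k^m(1+jt_0)$ in $E$.
\end{proof}

\subsection{Constructions}
Let $K$ be a finite product of number fields, of dimension $d$ over $\QQ$, and let $R\cong\ZZ^d$ be an order in $K$. Let $\beta\in K^\times$, and let $\lambda\colon K\to\RR$ be $\QQ$-linear. We assume that for some $\sigma_0>0$ and all large $n$,
\begin{equation}\label{eq:sep}
|\lambda(\beta^nx)|\ge e^{\sigma_0n}\qquad\text{for all }x\in R\text{ with }0<|x|\le e^{\sigma_0n}.
\end{equation}
The rank of $\beta$ is that of the group generated by the numbers $|\varsigma(\beta)|$, where $\varsigma$ runs over the homomorphisms $K\to\CC$.

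\begin{proposition}\label{prop:construct}
Assume \eqref{eq:sep}, and let $b_n=\lambda(\beta^n)+O(1)$ be integers.
\begin{enumerate}
\item If $\beta\in R^\times$ has rank $r$, then the $b_n$ lie in a generalised polynomial set $E$ with $E(N)=O((\log N)^r)$. If $r=1$, then every subset of $E$ is generalised polynomial.
\item If $K$ is a field, $R$ is its ring of integers and $|\Nm\beta|=1$, then the $b_n$ lie in a generalised polynomial set $E$ with $E(N)\le(\log N)^{O(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Scales.} Choose $q\in\NN$ with $q\beta\in R$, taking $q=1$ in case (i). For a small $\eta>0$ and a large $n_1$, put $n_{\nu+1}=\ip{(1+\eta)n_\nu}$ and $l_\nu=n_{\nu+1}-n_\nu$. For a large constant $C_0$, put $X_\nu=e^{C_0n_\nu}$, and define $w'_\nu\in\RR^d$ by
\[
x\cdot w_\nu'=q^{-l_\nu}\lambda(\beta^{n_\nu}x).
\]
By \eqref{eq:sep}, the pairs $(X_\nu,w'_\nu)$ are scales of exponent $2\sigma$, for a rational $\sigma>0$ independent of $\eta$. For $n_\nu\le n<n_{\nu+1}$, the element $x_n=q^{l_\nu}\beta^{n-n_\nu}\in R$ satisfies
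\[
x_n\cdot w'_\nu=\lambda(\beta^n),\qquad |x_n|\le e^{O(\eta n_\nu)}.
\]

In case (i), the Zariski closure of the powers of $\beta$ in $\RR^d$ is defined over $\QQ$. It is therefore the zero set of a single integer polynomial $P$, and we put $P_\nu=P$. In case (ii), put $P_\nu(x)=\Nm(x)^2-q^{2dl_\nu}$. In both cases $P_\nu(x_n)=0$, and the degree is independent of $\eta$.

Fix $\kappa$ and $\e$ as in Proposition \ref{prop:glue}. Then choose $\eta$ so small that $|x_n|$ and the coefficients of $P_\nu$ are at most $X_\nu^\e$. Splitting the indices $\nu$ into finitely many residue classes makes each class $\e$-separated. It suffices to treat one class and the corresponding values of $n$.

\emph{Passing to integral scales.} Fix $0<c<1/4$ with $c\sup_n|b_n-\lambda(\beta^n)|<1/8$. By Lemma \ref{lem:kronecker}, there are $\zeta_0\in[c,2c]$ and $w_\nu\in\ZZ^d$ with $\zeta_0w'_\nu=w_\nu+O(X_\nu^{-\rho})$. The pairs $(X_\nu,w_\nu)$ are integral scales of exponent $\sigma$. The map $\pi(m)=\ip{\zeta_0m+1/2}$ satisfies $\pi(b_n)=x_n\cdot w_\nu$ for large $n$.

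Let $Z$ be the set provided by Proposition \ref{prop:glue}(ii). Then $E=\pi^{-1}(Z)$ is generalised polynomial and contains the relevant $b_n$, apart from finitely many, which we add. Moreover, $\pi$ is injective on each level set of the finitely-valued generalised polynomial $m-\ip{\pi(m)/\zeta_0}$. It is therefore enough to prove the counting estimates and the assertion about subsets for $Z$.

\emph{Counting.} Consider case (i), and put $\Log x=(\log|\varsigma(x)|)_\varsigma$. Let $V$ be the smallest rational subspace containing $\Log\beta$, so that $\dim V=r$. The identity $\Nm(x)^2=1$ holds on the powers of $\beta$, as does every relation $\prod|\varsigma(x)|^{2l_\varsigma}=1$ satisfied by $\beta$. After clearing denominators, these are polynomial identities. Hence every $x\in R$ with $P(x)=0$ belongs to the group
\[
\Lambda=\{x\in R^\times\mid\Log x\in V\}.
\]
On $R^\times$, the map $\Log$ has finite kernel and discrete image. So scale $\nu$ contributes $O((\log X_\nu)^r)$ elements to $Z$.

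In case (ii), there are $l_\nu^{O(1)}$ ideals of norm $q^{dl_\nu}$, and each has $O((\log X_\nu)^d)$ generators in $\cB(X_\nu)$. In both cases the elements at scale $\nu$ have absolute value at least $X_\nu^\sigma$, and $\log X_\nu$ grows geometrically. Summing over $\nu$ gives the required bounds.

\emph{Subsets in rank $1$.} Only finitely many $x\in\Lambda$ satisfy $|\varsigma(x)|<100$ for all $\varsigma$. Choose $Q\in\NN$ such that none of them, other than $1$, is congruent to $1$ modulo $QR$. The subgroup $\Lambda_Q$ of elements congruent to $1$ is then infinite cyclic. Its generator $x_0$ satisfies $|\varsigma(x_0)|\ge100$ for some $\varsigma$, which we fix.

Proposition \ref{prop:glue}(i), with $y_\nu=e_i/Q$, shows that the residue of $x(m)$ modulo $Q$ splits $Z$ into generalised polynomial sets. Let $Z'$ be one of them and let $Z''\subseteq Z'$ be arbitrary. At each scale, the finitely many $x(m)$ with $m\in Z'$ lie in one coset of $\Lambda_Q$. So the numbers $\varsigma(x(m))$, ordered by absolute value, form a list $u_1,u_2,\dots$ with $|u_{j+1}|\ge100|u_j|$.

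Successively choose $\theta_j\in\CC$ with $|\theta_ju_j|\le1$ such that $\operatorname{Re}((\theta_1+\dots+\theta_j)u_j)$ is congruent modulo $1$ to $0$ if the corresponding $m$ lies in $Z''$, and to $1/2$ otherwise. The later terms change this number by at most $1/99$. Define $y_\nu$ by $x\cdot y_\nu=\operatorname{Re}(\varsigma(x)\sum_j\theta_j)$, and let $\zeta$ be given by Proposition \ref{prop:glue}(i). Up to a finite set,
\[
Z''=\{m\in Z'\mid\fpa{\zeta m}<1/4\},
\]
which is generalised polynomial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}(iii) and \ref{thm:B}]
If $1$ is a root, we remove its term, which changes $a_n$ by a constant and does not change the rank. Let $f\in\ZZ[T]$ be the monic polynomial whose zeros are the remaining roots. Put
\[
R=\ZZ[T]/(f),\qquad K=R\otimes\QQ,\qquad \beta=T,\qquad \lambda(x)=\sum_ip_ix(\alpha_i).
\]
Then $\beta\in R^\times$ and $a_n=\lambda(\beta^n)+O(1)$. By Proposition \ref{prop:construct}(i), we only need to check \eqref{eq:sep}. After rescaling, we may assume for this purpose that the $p_i$ are integers of the splitting field.

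Let $0<|x|\le e^{\sigma_0n}$, and consider the non-zero terms $x_i=p_ix(\alpha_i)\alpha_i^n$ of $\lambda(\beta^nx)$. Every conjugate of $p_ix(\alpha_i)$ has absolute value between $e^{-O(\sigma_0n)}$ and $e^{O(\sigma_0n)}$. As the roots are units, $|\Nm x_i|\le e^{O(\sigma_0n)}$. We apply Theorem \ref{thm:Evertse} with $\e=\sigma_0$, noting that $H\le e^{O(n)}$.

Suppose that some subsum vanishes, and relabel a minimal one as $x_0+\dots+x_l=0$, where $l\ge1$. Apply the theorem to $x_1,\dots,x_l$ and all embeddings. Since $|\varsigma(x_0)|\le l\max_{i\ge1}|\varsigma(x_i)|$, we get
\[
e^{O(\sigma_0n)}\ge\prod_\varsigma\max(|\varsigma(\alpha_0)|,|\varsigma(\alpha_1)|)^n=\prod_\varsigma\max(1,|\varsigma(\alpha_1/\alpha_0)|)^n.
\]
The unit $\alpha_1/\alpha_0$ is not a root of unity, so by Kronecker's theorem the right side grows exponentially at a fixed rate. This is impossible for small $\sigma_0$ and large $n$.

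We may therefore apply the theorem to the whole sum, with $\Sigma$ consisting of the identity embedding and its conjugate. This gives
\[
|\lambda(\beta^nx)|\ge e^{-O(\sigma_0n)}\max\{|\alpha_i|^n\mid x(\alpha_i)\ne0\}.
\]
The roots with $x(\alpha_i)\neq0$ form a non-empty Galois-stable set. By Kronecker's theorem one of them has absolute value greater than $1$. This proves \eqref{eq:sep} for small $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii) and (iii)]
Take $K=\QQ(\beta)\subseteq\RR$, its ring of integers $R$, and $\lambda(x)=\xi x$. A non-zero $x\in R$ has norm at least $1$ in absolute value, so $|\lambda(x)|\ge c|x|^{1-d}$ for some $c>0$. Thus \eqref{eq:sep} holds, and Proposition \ref{prop:construct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Take $d=1$, $\sigma=1/2$ and $\kappa\le\delta$ in Lemma \ref{lem:local}. Use the scales $X_\nu=w_\nu=k^{n_\nu}$, where $n_{\nu+1}=\ip{(1+\e)n_\nu}$, and split them into finitely many $\e$-separated sequences. The union of the resulting sets $B$ contains all large powers of $k$. It has $O(\sum_{X_\nu\le N}X_\nu^\kappa)=O(N^\delta)$ elements in $[-N,N]$.
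\end{proof}

\begin{example}\label{ex:beta}
The polynomial $Y^3-Y-1$ has discriminant $-23$, a real zero $y_1\in(-2,2)$, and non-real zeros $y_2$ and $y_3=\bar y_2$. Write $y_i=z_i+z_i^{-1}$, with $|z_1|=1$, $|z_2|>1$ and $z_3=\bar z_2$. The numbers $z_i^{\pm1}$ are the zeros of $T^6+2T^4-T^3+2T^2+1$.

Put $\beta=z_2z_3>1$. Its conjugates have the form $z_i^{\pm1}z_j^{\pm1}$, so their absolute values are powers of $\beta^{1/2}$. Thus $\beta$ is a unit of rank $1$, and by Theorem \ref{thm:C} its rounded powers form a generalised polynomial set.

We have $\prod_i(z_i-z_i^{-1})^2=-35$, while the only quadratic subfield of $\QQ(y_1,y_2,y_3)$ is $\QQ(\sqrt{-23})$. So some automorphism fixes all $y_i$ and inverts an odd number of the $z_i$. If it inverts only one, the product of its conjugates under cyclic permutations of the $y_i$ inverts all three. In either case, $\beta^{-1}$ is a conjugate of $\beta$.

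An automorphism exchanging $y_1$ and $y_3$ sends $\beta$ to a number of absolute value $\beta^{\pm1/2}$. Hence $\beta$ has a conjugate of absolute value $\beta^{1/2}$, and no power of $\beta$ is a Pisot or Salem number.
\end{example}

\end{document}
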